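\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,natbib,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\ts}{\theta^\star}
\newcommand{\hg}{\widehat g}
\newcommand{\hu}{\widehat u}
\newcommand{\tG}{\widetilde G}
\newcommand{\tp}{\widetilde\varphi}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Var}{\operatorname{Var}}
\renewcommand{\Re}{\operatorname{Re}}

\title{The Query Complexity of Efficient Online Inference\\
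via Kiefer-Wolfowitz Methods in Growing Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines how many function values are needed for inference in stochastic optimization when the dimension $d$ grows with the sample size $n$. Suppose that the loss of each observation can be queried at $m+1$ points, $2\le m\le d$, and that the population gradient has $s$ bounded derivatives. We show that the minimax mean squared error for a linear functional of the minimizer is of order $n^{-1}+d^3/(mn)^2+\{d^2/(mn)\}^s$. With only two queries, the middle term is larger by the factor $(n/d^2)^{1/s}$. Whenever the last two terms are negligible, a one-pass procedure with $O(d)$ memory gives confidence intervals with the efficient variance. For linear and logistic regression, efficiency thus takes $\max\{1,d^{3/2}/\sqrt n\}$ queries per observation, up to logarithmic factors. The upper bounds rest on a Kiefer-Wolfowitz recursion with random complex multipliers whose square has mean zero.
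\end{abstract}

\section{Introduction}\label{sec:intro}

Stochastic approximation \citep{RM51,KW52} estimates a parameter from a stream of observations without storing them. When the loss is computed by a simulator or another black box, gradients are not available, and the Kiefer-Wolfowitz algorithm replaces them by finite differences. Every function value has a cost. It is therefore natural to ask how many values are needed to draw conclusions that are as precise as those based on the data themselves.

We study the problem
\begin{equation}\label{eq:model}
\ts=\operatorname{argmin}F(\theta),\qquad F(\theta)=\E f(\theta;\zeta),\qquad \theta\in\R^d,
\end{equation}
with i.i.d.\ observations $\zeta_1,\dots,\zeta_n$. Each individual loss $f(\cdot;\zeta_t)$ can be evaluated at $m+1$ points. From these values one forms a gradient estimate $\hg$ and iterates
\begin{equation}\label{eq:kw}
\texttt{(KW)}\qquad \theta_t=\theta_{t-1}-\eta_t\,\hg(\theta_{t-1};\zeta_t).
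\end{equation}
For fixed $d$, \citet{CLLZ21} proved that the average \texttt{(AKW)} of these iterates satisfies
\begin{equation}\label{eq:source}
\sqrt n\,(\overline\theta_n-\ts)\Longrightarrow\N(0,H^{-1}QH^{-1}).
\end{equation}
Here $H=\nabla^2F(\ts)$, and $Q$ depends on the search directions and on $m$. The efficient covariance, which is that of the empirical risk minimizer, has the covariance $S$ of the stochastic gradient at $\ts$ in place of $Q$. Their estimator reaches it with $d+1$ queries per observation. They also noticed, in the case $H=I_d$, that concentrating the search on one coordinate nearly removes the loss of efficiency in that coordinate.

A price of $d$ queries matters most when $d$ is large, and a limit with $d$ fixed does not describe that case. We ask for which triples $(n,d,m)$ a contrast $w^\top\ts$ admits a confidence interval of efficient length. Our results are as follows.

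\begin{itemize}
\item First, we find the minimax risk for every $m$ (Theorem~\ref{thm:minimax}). If $\nabla F$ has $s\ge2$ bounded derivatives and $n\ge d^2/m$, it is of order
\begin{equation}\label{eq:rate}
\mathcal R_{n,d,m}=\frac1n+\Big(\frac{d^2}{mn}\Big)^{s}+
\begin{cases}
\dfrac{d^3}{m^2n^2}, & 2\le m\le d,\\[2ex]
\dfrac{d^3}{n^2}\Big(\dfrac n{d^2}\Big)^{1/s}, & m=1 .
\end{cases}
\end{equation}
The lower bound covers all adaptive procedures. With a bounded number of queries, consistency needs $n\gg d^2$, but the root-$n$ rate needs $n\gtrsim d^3$, however smooth the loss is. This cubic barrier already occurs in well-specified logistic regression (Theorem~\ref{thm:reg}).

\item Second, whenever $\mathcal R_{n,d,m}=(1+o(1))/n$, we construct asymptotically exact confidence intervals with the efficient variance $w^\top H^{-1}SH^{-1}w$ (Theorem~\ref{thm:ci}). The procedure makes one pass over the data and stores no matrix. For linear, logistic and quantile regression, $m\ge(\log n)^Cd^{3/2}/\sqrt n$ suffices (Corollary~\ref{cor:reg}).

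\item Third, we introduce a way to remove the bias of stochastic approximation. Each step is multiplied by $1\pm\ii$ with a random sign, while all queries remain real. For the regression models above, the average of the new iterates satisfies the analogue of \eqref{eq:source} in any given direction as soon as $mn\ge d^2(\log n)^C$ (Theorem~\ref{thm:clt}).
\end{itemize}

We close with a short account of earlier work. Inference from stochastic gradients builds on \citet{PJ92} and includes batch means \citep{CLTZ20}, the multiplier bootstrap \citep{FXY18} and random scaling \citep{LLSS22}. \citet{ABG25} allow a growing dimension for least squares. For function values, the closest work is \citet{CLLZ21}; \citet{YN26} treat constrained problems. The minimax theory of gradient-free optimization \citep{PT90,DJWW15,Zhang26} concerns the objective value or the whole minimizer. We know of no earlier minimax theory for a single contrast under function-value queries in growing dimension.

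When the data are fully observed, plug-in estimators typically need $n\gg d^2$ \citep{Portnoy88}, and \citet{Lin24} reach $n\gg d^{3/2}$ with the jackknife. For smooth functionals of a mean, the optimal rate is $n^{-1}+(d/n)^s$ \citep{KZ21,KL23}. \citet{CK26} let $s$ grow like $\log n$ to reach nearly linear dimension, and we use the same device. At $m=d$, \eqref{eq:rate} reduces to that familiar rate. Our subject is the effect of the query constraint, which produces the last term of \eqref{eq:rate}.

Several ingredients have precedents. Imaginary noise cancels Gaussian measurement error in \citet{Stefanski89}, and the steps $(1\pm\ii)/2$ raise the order of Euler's method \citep{GJM21}. Our multiplier resembles that of \citet{FXY18}, with the weights chosen to cancel bias. Extrapolation in the step size \citep{DDB20} is a different route to bias reduction. Our last stage is a one-step correction with sample splitting, as in \citet{DML18}. Lower bounds based on bumps with hidden signs follow \citet{Nem00} and \citet{KZ21}; we add a discrepancy argument to handle adaptive queries.

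\subsection{Notations and organization of the paper}

We write $|\cdot|$ for the Euclidean norm on $\R^d$ and $\C^d$, $\|\cdot\|$ for the operator norm of a multilinear map, and $\|X\|_q=(\E|X|^q)^{1/q}$. The transpose $^\top$ involves no conjugation. The standard basis is $e_1,\dots,e_d$, and $w\in\R^d$ is a unit vector. Throughout, $d\ge2$, $1\le m\le d$, and the losses are defined on $\Theta=\{\theta\in\R^d:|\theta|\le2\}$. Regularity is described by an integer $s\ge2$ and a number $B\ge s$. With a tuning parameter $M\ge1$, we set
\[
\tau=\frac dm,\qquad D=\frac{d^2}{m},\qquad \nu=\frac{M^4D}{n},\qquad L=B^{12},\qquad h=n^{-2}.
\]
The letter $K$ denotes a quantity $B^C$, where $C$ is an absolute constant that may change from one occurrence to the next. In particular, $C$ does not depend on $s$.

Section~\ref{sec:alg} describes the algorithm and three examples. Section~\ref{sec:theory} gives the assumptions, the limiting distribution and the minimax rate. Section~\ref{sec:infer} constructs the confidence intervals. The proofs are in the Appendix.

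\section{Kiefer-Wolfowitz Algorithm with Complex Multipliers}\label{sec:alg}

We use the scheme of \citet{CLLZ21} that samples coordinates without replacement. For a uniformly random set $J\subset\{1,\dots,d\}$ of size $m$, let
\begin{equation}\label{eq:ghat}
\hg(\theta;\zeta)=\tau\sum_{j\in J}\frac{f(\theta+he_j;\zeta)-f(\theta;\zeta)}{h}\,e_j .
\end{equation}
This takes $m+1$ queries. Its variance is of order $\tau$ in each direction and of order $D$ in total.

The idea of the algorithm is informally the following. One step of \eqref{eq:kw} changes the mean of a smooth function $\varphi$ of the iterate by a first-order term, plus $\frac12\eta_t^2\,\E[\hg^\top\nabla^2\varphi\,\hg]$. The second-order terms can add up to a bias of order $D/n$. Now multiply the step by an independent variable
\begin{equation}\label{eq:W}
W=1\pm\ii\ \text{ with equal probabilities},\qquad\text{so that}\qquad \E W=1,\quad \E W^2=0 .
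\end{equation}
For a holomorphic $\varphi$, the first-order term is unchanged and the second-order term vanishes.

The iterates become complex, while the loss can only be queried at real points. We bridge this gap by interpolation. For $l=-s,\dots,s$, let
\[
c_l=\prod_{k\ne l,\ |k|\le s}\frac{\ii/M-k}{l-k},\qquad A=\sum_l|c_l|,\qquad \gamma_l=\frac{Ac_l}{|c_l|}.
\]

\begin{lemma}\label{lem:weights}
We have $\sum_lc_l\,p(lM)=p(\ii)$ for every polynomial $p$ of degree at most $2s$. Moreover, $c_0$ is real, $1\le c_0\le1+5/M$, and $|c_l|\le6/(M|l|)$ for $l\ne0$. In particular, $1\le A\le1+K/M$.
\end{lemma}

Let $\Pi$ be the projection of $\C^d$ onto $\mathcal Z=\{x+\ii y:|x|\le3/2,\ |y|\le1/(LM)\}$. Start from $z_0=0$. At step $t$, write $\Pi z_{t-1}=x+\ii y$. Draw independently a set $J_t$, a multiplier $W_t$ as in \eqref{eq:W}, and an index $l_t$ with $\P(l_t=l)=|c_l|/A$. Then update
\begin{equation}\label{eq:ckw}
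\texttt{(CKW)}\qquad z_t=z_{t-1}-\eta_t\Big\{W_t\gamma_{l_t}\,\hg(x+l_tMy;\zeta_t)+L(z_{t-1}-\Pi z_{t-1})\Big\},
\end{equation}
with step sizes $\eta_t=\{L^3D+t/(LM)\}^{-1}$. All queries lie in $\Theta$. The averaged estimator is
\[
\overline\theta_n=\frac1{n-n_0}\sum_{t=n_0}^{n-1}\Re z_t,\qquad n_0=\lfloor n/(2M)\rfloor .
\]

In the following examples $\zeta=(X,Y)$. We assume that $|\ts|\le1$ and that, for some constant $c_*$,
\begin{equation}\label{eq:design}
\E XX^\top\succeq I_d/c_*,\qquad S\succeq I_d/c_*,\qquad \|u^\top X\|_q\le c_*\sqrt q\quad(|u|=1,\ q\ge1).
\end{equation}
The law of $X$ is otherwise unknown.

\begin{example}[Linear Regression]\label{ex:lin}
Here $f(\theta;\zeta)=\frac12(Y-X^\top\theta)^2$ and $\|Y\|_q\le c_*\sqrt q$ for $q\ge1$. The model may be misspecified.
\end{example}

\begin{example}[Logistic Regression]\label{ex:log}
Here $Y\in\{-1,1\}$ and $f(\theta;\zeta)=\log\{1+\exp(-YX^\top\theta)\}$. The model may be misspecified.
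\end{example}

\begin{example}[Quantile Regression]\label{ex:qr}
Here $f(\theta;\zeta)=(Y-X^\top\theta)(\lambda-1\{Y<X^\top\theta\})$ and $Y=X^\top\ts+\epsilon$. The noise is integrable and independent of $X$, with $\P(\epsilon\le0)=\lambda$. It has a positive density $p_\epsilon$ with $\sup|p_\epsilon^{(j)}|\le j!\,c_*^{j+1}$ for all $j\ge0$.
\end{example}

\section{Theoretical Results}\label{sec:theory}

In the assumptions below, $\theta,\theta'$ range over $\Theta$ and $u,v$ over real unit vectors.

\begin{assumption}\label{as:pop}
The population loss $F$ is $C^{s+1}$, its minimizer satisfies $|\ts|\le1$, and
\[
\nabla^2F(\theta)\succeq B^{-1}I_d,\qquad \|\nabla^{j+1}F(\theta)\|\le j!\,B^j\quad(1\le j\le s).
\]
\end{assumption}

\begin{assumption}\label{as:grad}
There is a measurable $g$ such that $\E g(\theta;\zeta)=\nabla F(\theta)$ and
$f(\theta';\zeta)-f(\theta;\zeta)=\int_0^1g(\theta+t(\theta'-\theta);\zeta)^\top(\theta'-\theta)\,dt$. It satisfies
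\[
\|u^\top g(\theta;\zeta)\|_{2s}\le B,\qquad \|u^\top\{g(\theta;\zeta)-g(\theta';\zeta)\}\|_2\le B|\theta-\theta'|^{1/2},
\]
and $S=\E[g(\ts;\zeta)g(\ts;\zeta)^\top]\succeq B^{-1}I_d$.
\end{assumption}

\begin{assumption}\label{as:hess}
The individual loss is $C^2$ and $\|u^\top\nabla^2f(\theta;\zeta)v\|_2\le B$.
\end{assumption}

Assumption~\ref{as:pop} places the higher-order smoothness on the population loss alone. In Assumption~\ref{as:grad}, $g$ is the gradient or a subgradient of $f$. It is never observed, and only its one-dimensional projections are bounded. Assumption~\ref{as:hess} is used only to exploit a third query. The factorials in Assumption~\ref{as:pop} allow us to let $s$ grow.

\begin{lemma}\label{lem:examples}
Examples \ref{ex:lin}--\ref{ex:qr} satisfy Assumptions \ref{as:pop} and \ref{as:grad} for every $s\ge2$ with $B=C_*s$. The constant $C_*$ depends only on $c_*$ and, in Example~\ref{ex:qr}, on $p_\epsilon$. Examples \ref{ex:lin} and \ref{ex:log} also satisfy Assumption~\ref{as:hess}.
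\end{lemma}

We first bound the error of the iterates. For $z=x+\ii y\in\mathcal Z$, let
\[
\tG(z)=\sum_lc_l\nabla F(x+lMy),
\]
which plays the role of $\nabla F$ at a complex point. Put $\delta_t=z_t-\ts$, and let $R_t=\tG(\Pi z_t)-H\delta_t$ be the nonlinear part of the drift.

\begin{proposition}\label{prop:key}
Let Assumptions \ref{as:pop} and \ref{as:grad} hold and let $n\ge D$. For $t\le n$ and every real unit vector $u$,
\begin{align}
\|\delta_t\|_{2s}^2&\le KD\eta_t, &\E|z_t-\Pi z_t|^2&\le(KM^2D\eta_t)^s,\label{eq:p1}\\
\E|u^\top\delta_t|^2&\le K\tau\eta_t+(KM^2D\eta_t)^s, &\E|u^\top R_t|^2&\le K\tau D\eta_t^2+(KM^2D\eta_t)^s.\label{eq:p2}
\end{align}
\end{proposition}

The estimate $|R_t|\le K|\delta_t|^2$ valid near $\ts$ would give only $D^2\eta_t^2$ in the last bound. The multipliers improve its leading term by the factor $D/\tau=d$. This yields our first main result. Let $\omega=d(m-1)/\{m(d-1)\}\in[0,1]$ and
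\[
Q_m=(\tau-\omega)\diag(S)+\omega S .
\]
This is the matrix that \citet{CLLZ21} obtain for \eqref{eq:ghat} in fixed dimension.

\begin{theorem}\label{thm:clt}
There is an absolute constant $C_0$ with the following property. Consider a sequence of problems that satisfy Assumptions \ref{as:pop} and \ref{as:grad}, where $d,m,s,B,M$ and $w$ may depend on $n$. If
\[
M/B^{C_0}\to\infty,\qquad M^6D/n\to0,\qquad (n/\tau)(M^5D/n)^s\to0,
\]
then
\[
\frac{\sqrt n\,w^\top(\overline\theta_n-\ts)}{(w^\top H^{-1}Q_mH^{-1}w)^{1/2}}\Longrightarrow\N(0,1).
\]
\end{theorem}

In Examples \ref{ex:lin}--\ref{ex:qr}, take $s=\lceil\log n\rceil$ and $M=(\log n)^{C_0+1}$. The conditions then hold when $mn\ge d^2(\log n)^C$ for a large absolute constant $C$. The variance in Theorem~\ref{thm:clt} is of order $\tau/n$, so $\overline\theta_n$ is inefficient when $m\ll d$. We next determine how much of this loss can be avoided.

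\subsection{Query complexity and statistical efficiency}\label{sec:minimax}

An \emph{$(m+1)$-query procedure} evaluates each $f(\cdot;\zeta_t)$ at no more than $m+1$ points of $\Theta$ and outputs a real number $T$. It may be randomized, choose each query from all earlier answers, return to earlier observations, and use unlimited memory. Let $\mathcal P_d(s,B)$ be the class of problems that satisfy Assumptions \ref{as:pop}--\ref{as:hess}.

\begin{theorem}\label{thm:minimax}
Fix $s\ge2$ and $B\ge C_1s$, where $C_1$ is a large absolute constant. There are $c,C>0$, depending only on $s$ and $B$, such that the following holds for all $d\ge2$, $1\le m\le d$, $n\ge d^2/m$ and $w$.
\begin{enumerate}
\item[(i)] There is a one-pass $(m+1)$-query procedure that stores $O(d+s)$ numbers and satisfies
$\E(T-w^\top\ts)^2\le C\,\mathcal R_{n,d,m}$ on all of $\mathcal P_d(s,B)$.
\item[(ii)] For every $(m+1)$-query procedure, there is a problem in $\mathcal P_d(s,B)$ with convex individual losses for which
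$\P\{(T-w^\top\ts)^2\ge c\,\mathcal R_{n,d,m}\}\ge1/3$.
\end{enumerate}
\end{theorem}

Thus the root-$n$ rate is attainable if and only if
\begin{equation}\label{eq:threshold}
n\gtrsim\max\Big\{\frac{d^3}{m^2},\ \Big(\frac{d^2}m\Big)^{s/(s-1)}\Big\}\quad\text{for }m\ge2,
\qquad\quad n\gtrsim d^{(3s-2)/(s-1)}\quad\text{for }m=1 .
\end{equation}
For $s\ge3$, a third query lowers the threshold from $d^{3+1/(s-1)}$ to $d^3$. With three queries per observation, estimating one coordinate to a small accuracy $\varepsilon$ takes $\Theta(\varepsilon^{-2}+d^{3/2}\varepsilon^{-1}+d^2\varepsilon^{-2/s})$ function values.

Part (ii) also limits confidence intervals. Apply it to the midpoint of an interval with coverage at least $0.9$ over the class. On some problem, that interval must have length at least $(c\,\mathcal R_{n,d,m})^{1/2}$ with probability at least $1/5$.

The term $d^3/(mn)^2$ has a simple origin. Inference on $w^\top\ts$ requires estimates of both $\ts$ and $H^{-1}w$. Each has squared error $D/n$, spread over $d$ directions, and the inner product of the two errors has variance $(D/n)^2/d$. This obstruction is present in standard models.

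\begin{theorem}\label{thm:reg}
There are absolute constants $c,c_*>0$ such that the following holds for all $d\ge2$, $m\ge1$ and $n\ge1$. For every $(m+1)$-query procedure, there is a well-specified instance of Example~\ref{ex:log} for which
\[
\P\Big\{(T-\ts_1)^2\ge c\min\Big(\frac{d^3}{m^2n^2},\frac1d\Big)\Big\}\ge\frac12 .
\]
The same bound holds for some instance of Example~\ref{ex:lin}.
\end{theorem}

\section{Online Statistical Inference}\label{sec:infer}

We now construct the procedure that attains \eqref{eq:rate}. Assume $\nu\le1/L$. The first $n_0$ observations are reserved for at most $2s+1$ pilot runs. The runs use disjoint blocks of $n_1=\lfloor n/(6sM)\rfloor$ observations and independent randomness. Each starts at $0$ and uses the steps $\eta_1,\dots,\eta_{n_1}$.

One run is \texttt{(CKW)}, and we write $\Pi z_{n_1}=x+\ii y$ for its output. The other runs produce an estimate $\hu$ of $H^{-1}w$ in one of two ways. A \emph{real run} means the recursion \eqref{eq:kw}, projected after each step onto $\{|\theta|\le3/2\}$.

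\begin{itemize}
\item[\texttt{(T)}] \emph{Tilting, for any $m\ge1$.} Let $a=\nu^{1/(2s)}/L$. For $l=\pm1,\dots,\pm s$, let $\widehat\theta_l$ be the output of a real run with $\hg-law$ in place of $\hg$. Let $\hu$ be the projection onto $\{|u|\le B\}$ of
\[
\frac1a\sum_{l\ne0}c_l'\,\widehat\theta_l,\qquad\text{where } c'_l=\frac{(-1)^{l+1}(s!)^2}{l\,(s+l)!\,(s-l)!}.
\]
\item[\texttt{(S)}] \emph{Second differences, for $m\ge2$ under Assumption~\ref{as:hess}.} Let $\widehat\theta$ be the output of a real run. Draw a random set $J$ of $m'=\lfloor m/2\rfloor$ coordinates and independent random signs $\varepsilon_j$. With $p_j=u+\varepsilon_je_j$, put
\[
\widehat H(u;\zeta)=\frac d{m'}\sum_{j\in J}\varepsilon_j\,\frac{f(\widehat\theta+hp_j;\zeta)+f(\widehat\theta-hp_j;\zeta)-2f(\widehat\theta;\zeta)}{2h^2}\,e_j .
\]
Let $\hu$ be the output of the run $u_t=u_{t-1}-\eta_t\{\widehat H(u_{t-1};\zeta_t)-w\}$, with fresh $J$ and signs at each step, projected after each step onto $\{|u|\le B\}$.
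\end{itemize}
Set $\alpha=1-1/s$ for \texttt{(T)} and $\alpha=1$ for \texttt{(S)}.

\begin{lemma}\label{lem:u}
Under Assumptions \ref{as:pop} and \ref{as:grad}, both constructions satisfy $\E|\hu-H^{-1}w|^2\le K\nu^\alpha$.
\end{lemma}

Each of the remaining $n-n_0$ observations is queried only twice. Draw $l_t$ as in Section~\ref{sec:alg}, and compute
\[
\psi_t=w^\top x-\Re(\gamma_{l_t})\,\frac{f(x+l_tMy+h\hu;\zeta_t)-f(x+l_tMy;\zeta_t)}{h}.
\]
Let $T_n$ and $\widehat\sigma_n^2$ be the sample mean and the sample variance of the $\psi_t$. Both can be updated online, and the whole procedure stores $O(d+s)$ numbers. Write $\sigma^2=w^\top H^{-1}SH^{-1}w$ for the efficient variance.

\begin{theorem}\label{thm:ci}
Let Assumptions \ref{as:pop} and \ref{as:grad} hold, and use either \texttt{(T)} or \texttt{(S)}. Then
\begin{equation}\label{eq:mse}
\E(T_n-w^\top\ts)^2\le\frac Kn+\frac{KM^2\tau\nu^\alpha}{n}+(K\nu)^s .
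\end{equation}
Furthermore, let $C_0$ be a large absolute constant, and consider any sequence of such problems with
\begin{equation}\label{eq:cond}
M/B^{C_0}\to\infty,\qquad M^7\tau(D/n)^\alpha\to0,\qquad n(M^5D/n)^s\to0 .
\end{equation}
Then $\sqrt n(T_n-w^\top\ts)/\sigma\Longrightarrow\N(0,1)$, and $\widehat\sigma_n/\sigma\to1$ in probability.
\end{theorem}

Consequently, if $z_{q/2}$ is the upper $q/2$ quantile of $\N(0,1)$,
\begin{equation}\label{eq:interval}
\P\Big\{w^\top\ts\in\Big[T_n-z_{q/2}\frac{\widehat\sigma_n}{\sqrt n},\ T_n+z_{q/2}\frac{\widehat\sigma_n}{\sqrt n}\Big]\Big\}\to1-q .
\end{equation}
Now fix $s$ and $B$, and use \texttt{(T)} for $m=1$ and \texttt{(S)} for $m\ge2$. A slowly growing $M$ satisfies \eqref{eq:cond} exactly when $n$ is of larger order than the threshold in \eqref{eq:threshold}. So efficient intervals exist above that threshold, and intervals of length $O(n^{-1/2})$ do not exist below it.

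\subsection{Regression models and nonsmooth losses}

Construction \texttt{(T)} does not need a differentiable individual loss, and it loses only a constant factor once $s\ge\log n$.

\begin{corollary}\label{cor:reg}
There is an absolute constant $C$ with the following property. In Examples \ref{ex:lin}--\ref{ex:qr}, with $c_*$ and $p_\epsilon$ fixed, suppose that $1\le m\le d$ and
\[
m\ge(\log n)^C\,d^{3/2}/\sqrt n .
\]
Use \texttt{(T)} with $s=\lceil\log n\rceil$, $B=C_*s$ and $M=(\log n)^{C_0+1}$. Then the conclusions on $T_n$ and $\widehat\sigma_n$ in Theorem~\ref{thm:ci} hold, and so does \eqref{eq:interval}. Conversely, suppose that $n/d\to\infty$ and $m=o(d^{3/2}/\sqrt n)$, and let $c_*$ be as in Theorem~\ref{thm:reg}. Then no $(m+1)$-query procedure is uniformly root-$n$ consistent for $\ts_1$ in Example~\ref{ex:lin} or in Example~\ref{ex:log}.
\end{corollary}

Up to logarithmic factors, two queries per observation therefore suffice when $n\ge d^3$, and $\sqrt d$ queries are necessary and sufficient when $n=d^2$.

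\begin{remark}
The procedures take $n$, $s$ and $B$ as known and assume exact function values. The constants and the powers of $\log n$ are far from optimized. We do not determine the limiting variance at the threshold itself. Nor do we determine the minimax rate with a single query per observation, or the rate for fixed $s$ and $m\ge2$ without Assumption~\ref{as:hess}.
\end{remark}

\appendix
\section*{Appendix}

We use the notations
\[
G=\nabla F,\qquad \mu=\frac1{16B},\qquad \varrho=\frac1{16B^3},\qquad \kappa=\frac1{LM}=\frac1{\eta_t}-\frac1{\eta_{t-1}} .
\]
In the upper bounds $n\ge D\ge d$. Hence $1/n\le K\eta_t$ and $D\eta_t\le L^{-3}$ for $t\le n$. Since $B\ge2$, absolute constants can be absorbed into $K$, and a factor $K$ in front of $(K\,\cdot\,)^s$ can be absorbed into the bracket. We write $\E_{t-1}$ for the expectation given the first $t-1$ steps, and $O(x)$ for a term of norm at most $x$. Fix a smooth function $\chi:[0,\infty)\to[0,1]$ that equals $1$ on $[0,1/16]$ and $0$ on $[1/4,\infty)$.

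\section{Proofs of Results in Sections \ref{sec:alg} and \ref{sec:theory}}

\subsection{Weights and examples}

\begin{proof}[Proof of Lemma~\ref{lem:weights}]
The first claim is Lagrange's formula. Next, $c_0=\prod_{k=1}^s\{1+(Mk)^{-2}\}$ lies between $1$ and $\exp\{\pi^2/(6M^2)\}\le1+5/M$. For $l\ne0$,
\[
|c_l|=\frac{c_0}{M\,|\ii/M-l|}\cdot\frac{(s!)^2}{(s+l)!\,(s-l)!}\le\frac{c_0}{M|l|}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:examples}]
Here $C$ depends only on $c_*$ and $p_\epsilon$. In each example, $\nabla^{j+1}F(\theta)=\E[\phi_jX^{\otimes(j+1)}]$ for a scalar $\phi_j$ with $|\phi_j|\le j!\,C^j$. For the logistic loss this follows from Cauchy's estimate, because $1/(1+e^{-z})$ is bounded by $1$ on $|\operatorname{Im}z|\le\pi/2$. For the quantile loss, $\phi_j=p_\epsilon^{(j-1)}(X^\top(\theta-\ts))$. H\"older's inequality gives
\[
\|\nabla^{j+1}F\|\le j!\,C^j(c_*\sqrt{j+1})^{j+1}\le j!\,(C_*s)^j\qquad(j\le s).
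\]
The weight $\phi_1$ is nonnegative, and it is bounded below on the event $\{|X^\top\theta|+|X^\top\ts|\le r\}$ for each $r$. The complement of this event contributes at most $C/r$ to $\E(u^\top X)^2$, by the Cauchy--Schwarz and Chebyshev inequalities. A large constant $r$ gives the lower bound on the Hessian.

Finally, $g$ equals $X$ times a bounded or sub-Gaussian scalar, so $\|u^\top g\|_{2s}\le Cs$. In the first two examples $\nabla^2f$ is a bounded multiple of $XX^\top$, which gives Assumption~\ref{as:hess} and the continuity condition. In the third, the square of $\|u^\top\{g(\theta;\zeta)-g(\theta';\zeta)\}\|_2$ is at most $c_*\E[(u^\top X)^2|X^\top(\theta-\theta')|]\le C|\theta-\theta'|$.
\end{proof}

\subsection{The complex recursion}

Let $g^\star=\tau\sum_{j\in J}g_j(\ts;\zeta)e_j$, with the same $J$ and $\zeta$ as in \eqref{eq:ghat}.

\begin{lemma}\label{lem:oracle}
We have $\E g^\star g^{\star\top}=Q_m$. For $|\theta|\le7/4$ and a real unit vector $u$, the estimator $\hg=\hg(\theta;\zeta)$ satisfies
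\begin{gather*}
|\E\hg-G(\theta)|\le K/n,\qquad \|\hg\|_{2s}\le B\sqrt D,\\
\E(u^\top\hg)^2\le K\tau,\qquad \E\{u^\top(\hg-g^\star)\}^2\le K\tau(|\theta-\ts|+1/n).
\end{gather*}
\end{lemma}

\begin{proof}
The difference quotient $V_j=\{f(\theta+he_j;\zeta)-f(\theta;\zeta)\}/h$ is an average of $g_j$ over a segment of length $h$. Hence
\[
|\E V_j-G_j(\theta)|\le Bh,\qquad \|V_j\|_{2s}\le B,\qquad \|V_j-g_j(\theta;\zeta)\|_2\le B/n .
\]
The first two bounds of the lemma follow, the second by Minkowski's inequality given $J$. We also obtain $\|V-g(\theta;\zeta)\|_2\le B/\sqrt n$. For any random vector $U$ independent of $J$,
\[
\E\Big(\tau\sum_{j\in J}u_jU_j\Big)^2=(\tau-\omega)\sum_ju_j^2\,\E U_j^2+\omega\,\E(u^\top U)^2 .
\]
Apply this identity to $U=g(\ts;\zeta)$, $U=V$ and $U=V-g(\ts;\zeta)$.
\end{proof}

Define the drift $b$ and the Taylor polynomial $P$ on $\C^d$ by
\[
b(z)=\tG(\Pi z)+L(z-\Pi z),\qquad P(\delta)=\sum_{j=1}^{s-1}\frac{\nabla^jG(\ts)[\delta,\dots,\delta]}{j!}.
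\]

\begin{lemma}\label{lem:drift}
Let $\delta=z-\ts$ and $0<\eta\le L^{-3}$.
\begin{enumerate}
\item[(a)] For all $z$, we have $|\tG(\Pi z)|\le2B|\delta|$, $|b(z)|\le2L|\delta|$ and $|\delta-\eta b(z)|\le(1-\mu\eta)|\delta|$.
\item[(b)] For $z\in\mathcal Z$, we have $|\tG(z)-P(\delta)|\le(KM|\delta|)^s$.
\item[(c)] For $|\delta|\le\varrho$, we have $|P(\delta)-H\delta|\le8B^2|\delta|^2$ and $|\delta-\eta P(\delta)|\le(1-\mu\eta)|\delta|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) First let $z=x+\ii y\in\mathcal Z$. The interpolation is exact on affine functions, and $\|\nabla^2G\|\le2B^2$. Therefore
\[
|\tG(z)-G(x)-\ii\nabla G(x)y|\le B^2|y|^2\sum_l|c_l|l^2M^2\le9B^4M|y|^2\le\frac{|y|}{2B}.
\]
It follows that $|\tG(z)|\le2B|\delta|$. With the Hermitian inner product,
\[
\Re\langle\tG(z),\delta\rangle\ge G(x)^\top(x-\ts)+y^\top\nabla G(x)y-\frac{|\delta|^2}{2B}\ge\frac{|\delta|^2}{2B}.
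\]
For general $z$, put $a_1=|\Pi z-\ts|$ and $a_2=|z-\Pi z|$. Both are at most $|\delta|$, which gives the first two claims. Since $\Re\langle z-\Pi z,\Pi z-\ts\rangle\ge0$,
\[
\Re\langle b(z),\delta\rangle\ge\frac{a_1^2}{2B}-2Ba_1a_2+La_2^2\ge\frac{a_1^2+a_2^2}{4B}\ge\frac{|\delta|^2}{8B}.
\]
Thus $|\delta-\eta b(z)|^2\le\{1-\eta/(4B)+4L^2\eta^2\}|\delta|^2\le(1-2\mu\eta)|\delta|^2$.

(b) Lemma~\ref{lem:weights} gives $\sum_lc_lP(x-\ts+lMy)=P(\delta)$. For real $v$ with $\ts+v\in\Theta$, Taylor's theorem gives $|G(\ts+v)-P(v)|\le(B|v|)^s$. It remains to note that $|x-\ts+lMy|\le2sM|\delta|$.

(c) Splitting each argument into real and imaginary parts shows that the $j$-linear map $\nabla^jG(\ts)/j!$ has norm at most $(2B)^j$ on $\C^d$. Summing over $j\ge2$ gives $|P(\delta)-H\delta|\le8B^2|\delta|^2\le|\delta|/(2B)$. Combine this with $\|I_d-\eta H\|\le1-\eta/B$.
\end{proof}

\begin{lemma}\label{lem:rec}
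Let $U$ be a nonzero polynomial of degree at most $s$ with nonnegative coefficients. Suppose that $a_t\ge0$ and $a_t\le(1-\mu\eta_t)a_{t-1}+\eta_tU(\eta_t)$ for $1\le t\le n$. Then $a_t\le\max\{a_0/U(\eta_0),\,2/\mu\}\,U(\eta_t)$ for $t\le n$.
\end{lemma}

\begin{proof}
We have $\eta_{t-1}/\eta_t\le1+2\kappa\eta_t$ and $\kappa\le\mu/(8s)$. Hence $U(\eta_{t-1})\le(1+\mu\eta_t/2)U(\eta_t)$, and the claim follows by induction.
\end{proof}

\subsubsection*{Proof of Proposition~\ref{prop:key}}

\emph{Step 1: moments.} Let $\xi_t$ be $W_t\gamma_{l_t}\hg$ minus its conditional mean. By Lemmas \ref{lem:weights} and \ref{lem:oracle},
\begin{equation}\label{eq:decomp}
\delta_t=\delta_{t-1}-\eta_t\{b(z_{t-1})+\iota_t+\xi_t\},
\end{equation}
where $\iota_t$ is determined by the past, $|\iota_t|\le K/n$ and $\|\xi_t\|_{2s}\le K\sqrt D$. For random vectors with $\E[V\mid U]=0$ and $q\ge2$,
\[
\|U+V\|_q^2\le\|U\|_q^2+(q-1)\|V\|_q^2
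\]
\citep[see][]{Pinelis94}. Indeed, $r\mapsto\|U+rV\|_q^2$ has derivative zero at $r=0$, and its second derivative is at most $2(q-1)\|V\|_q^2$ by H\"older's inequality. Take $q=2s$, and use Lemma~\ref{lem:drift}(a) and the convexity of the square:
\[
\|\delta_t\|_{2s}^2\le\{(1-\mu\eta_t)\|\delta_{t-1}\|_{2s}+K\eta_t/n\}^2+KD\eta_t^2\le(1-\mu\eta_t)\|\delta_{t-1}\|_{2s}^2+KD\eta_t^2 .
\]
Lemma~\ref{lem:rec} gives the first bound in \eqref{eq:p1}.

Call $\delta$ \emph{good} if $|\delta|\le1/(LM)$. In that case $\ts+\delta\in\mathcal Z$ and $|\delta|\le\varrho/8$. Otherwise
\begin{equation}\label{eq:bad}
1+|\delta|+|\delta|^2\le3(LM|\delta|)^s .
\end{equation}
Hence $|z_t-\Pi z_t|\le(KM|\delta_t|)^s$ in both cases, which proves the second bound in \eqref{eq:p1}.

\emph{Step 2: test functions.} For $j\in\{1,2\}$, let $\mathcal H_j$ be the set of holomorphic functions $\varphi$ on $\{|\delta|<\varrho\}$ with $|\varphi(\delta)|\le(|\delta|/\varrho)^j$. Define $\tp(\delta)=\varphi(\delta)\chi(|\delta|^2/\varrho^2)$, extended by zero to $\C^d$. By Cauchy's estimates, the real differentials $d^k\tp$ have operator norm at most $K$ for $k\le3$, and $\|d\tp(\delta)\|\le K|\delta|^{j-1}$. We shall bound
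\[
a_t=\sup_{\varphi\in\mathcal H_j}\E|\tp(\delta_t)|^2 .
\]

\emph{Step 3: one iteration.} Write $\eta=\eta_t$, $\delta=\delta_{t-1}$ and $\Delta=\delta_t-\delta_{t-1}$. Given $\varphi\in\mathcal H_j$, Lemma~\ref{lem:drift}(c) shows that
\[
\varphi_1(\cdot)=\frac{\varphi(\,\cdot-\eta P(\cdot))}{1-\mu\eta}
\]
also belongs to $\mathcal H_j$. We claim that $\E_{t-1}\tp(\delta_t)=(1-\mu\eta)\tp_1(\delta)+\eta e$, where
\begin{equation}\label{eq:e}
|e|\le(KM|\delta|)^s+K\big(|\delta|^{j-1}/n+\eta|\delta|^2+\eta^2D^{3/2}\big).
\end{equation}

Suppose that $\delta$ is good. Then $\tp=\varphi$ near $\delta$, and $\Delta=-\eta W_t\gamma_{l_t}\hg$. Since $\varphi$ is holomorphic and $W_t$ is independent of everything else,
\[
\E_{t-1}\,d^2\tp(\delta)[\Delta,\Delta]=\eta^2\,\E[W_t^2]\;\E_{t-1}[\gamma_{l_t}^2\,\hg^\top\nabla^2\varphi(\delta)\,\hg]=0 .
\]
Taylor's theorem therefore gives
\[
\E_{t-1}\tp(\delta_t)=\varphi(\delta)-\eta\nabla\varphi(\delta)^\top\{\tG(z_{t-1})+\iota_t\}+O(K\eta^3D^{3/2}).
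\]
On the other hand, $(1-\mu\eta)\tp_1(\delta)=\varphi(\delta)-\eta\nabla\varphi(\delta)^\top P(\delta)+O(K\eta^2|\delta|^2)$. Lemma~\ref{lem:drift}(b) now yields \eqref{eq:e}.

Suppose that $\delta$ is not good. Since $\eta D\le1$,
\[
|\E_{t-1}\tp(\delta_t)-\tp(\delta)|\le K|\E_{t-1}\Delta|+K\E_{t-1}|\Delta|^2\le K\eta(1+|\delta|+|\delta|^2).
\]
Also $|(1-\mu\eta)\tp_1(\delta)-\tp(\delta)|\le K\eta$, because both terms vanish unless $|\delta|\le\varrho/2$. So \eqref{eq:e} follows from \eqref{eq:bad}.

Next we bound the conditional variance, in both cases. We have $\tp(\delta_t)=\tp(\delta)+d\tp(\delta)[\Delta]+O(K|\Delta|^2)$. Given $W_t$ and $l_t$, the random part of $d\tp(\delta)[\Delta]$ has the form $\eta v^\top\hg$, with a complex vector $v$ of norm at most $K|\delta|^{j-1}$. By Lemma~\ref{lem:oracle},
\begin{equation}\label{eq:var}
\Var_{t-1}\tp(\delta_t)\le K\eta^2\tau|\delta|^{2j-2}+K\eta^4(D^2+|\delta|^4).
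\end{equation}

\emph{Step 4: conclusion.} Put $r^2=D\eta\le1$. Step 1 gives $\|\delta\|_{2s}\le Kr$. Note that $n^{-2}\le K\eta$, $\eta^4D^3=\eta r^6$ and $\eta^4D^2=\eta^2r^4$. Hence \eqref{eq:e} and \eqref{eq:var} imply
\[
\E|e|^2+\eta^{-1}\,\E\Var_{t-1}\tp(\delta_t)\le U_j(\eta):=K\tau\eta(D\eta)^{j-1}+(KM^2D\eta)^s .
\]
We may take $K\ge L^3$, so that $a_0\le1\le U_j(\eta_0)$. By the convexity of the square,
\[
a_t\le\big\{(1-\mu\eta)\sqrt{a_{t-1}}+\eta\sqrt{U_j(\eta)}\big\}^2+\eta U_j(\eta)\le(1-\mu\eta)a_{t-1}+(1+1/\mu)\eta U_j(\eta).
\]
Lemma~\ref{lem:rec} gives $a_t\le KU_j(\eta_t)$.

Finally, take $\varphi(\delta)=u^\top\delta/\varrho\in\mathcal H_1$ and $\varphi(\delta)=u^\top\{P(\delta)-H\delta\}/(8B^2\varrho^2)\in\mathcal H_2$. For these two choices,
\[
u^\top\delta_t=\varrho\,\tp(\delta_t)+O\big((KM|\delta_t|)^s\big),\qquad
u^\top R_t=8B^2\varrho^2\,\tp(\delta_t)+O\big((KM|\delta_t|)^s\big),
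\]
respectively. This follows from Lemma~\ref{lem:drift}(b) when $\delta_t$ is good, and from Lemma~\ref{lem:drift}(a) and \eqref{eq:bad} otherwise. Together with Step 1, it proves \eqref{eq:p2}. \qed

\subsubsection*{Proof of Theorem~\ref{thm:clt}}

Let $u=H^{-1}w$, so that $1/B\le|u|\le B$. For large $n$ we have $\nu\le1/L$, and $\eta_t\le KM^2/n$ for $t\ge n_0$. By \eqref{eq:decomp},
\begin{equation}\label{eq:lin}
w^\top\delta_{t-1}=\frac{u^\top(\delta_{t-1}-\delta_t)}{\eta_t}-u^\top\{R_{t-1}+L(z_{t-1}-\Pi z_{t-1})+\iota_t\}-u^\top\xi_t .
\end{equation}
We average over $n_0<t\le n$ and treat the three terms in turn. Summation by parts gives
\[
\sum_{t=n_0+1}^n\frac{\delta_{t-1}-\delta_t}{\eta_t}=\frac{\delta_{n_0}}{\eta_{n_0}}-\frac{\delta_n}{\eta_n}+\kappa\sum_{t=n_0}^{n-1}\delta_t .
\]
We have $\kappa\sum_{t=1}^n\eta_t^{1/2}\le2\eta_n^{-1/2}$ and $1/\eta_n\le Kn/M$. By \eqref{eq:p2}, the average of the first term in \eqref{eq:lin} has second moment at most $K\tau/(nM)+(K\nu)^s$. By Proposition~\ref{prop:key}, the second term has second moment at most $K\tau\nu/n+(K\nu)^s$.

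For the third term, let $g_t^\star$ be $g^\star$ computed from $(J_t,\zeta_t)$. Then $u^\top(\xi_t-W_tg_t^\star)$ is a martingale difference. We have $\P(l_t\ne0)\le K/M$ and $|\gamma_0-1|\le K/M$. So by Lemma~\ref{lem:oracle}, its conditional variance is at most $K\tau(1/M+|\delta_{t-1}|+1/n)$. Since $\Re W_t=1$, we conclude that
\[
\E\Big|w^\top(\overline\theta_n-\ts)+\frac1{n-n_0}\sum_{t>n_0}u^\top g_t^\star\Big|^2\le\frac{K\tau}n\Big(\frac1M+\sqrt\nu\Big)+(K\nu)^s .
\]
The variables $u^\top g_t^\star$ are i.i.d.\ and centered, with variance $u^\top Q_mu\ge\tau/B^3$. If $C_0$ is large, the right side above is $o(\tau/(B^3n))$. Conditioning on $J$ gives $\E(u^\top g^\star)^4\le\tau^4B^4\,\E(\sum_{j\in J}u_j^2)^2\le K\tau^3$. The Lyapunov ratio is therefore at most $K\tau/n\to0$. Since $n_0/n\to0$, the theorem follows. \qed

\subsection{Lower bounds}

Each lower bound reduces to a \emph{linear experiment with budget $\Lambda$}. In such an experiment, an unknown vector $\beta$ is observed through $y_i=v_i^\top\beta+\epsilon_i$. The vector $v_i$ depends on the earlier observations and on a random seed, $\epsilon_i$ is standard normal given the past, and $\sum_i|v_i|^2\le\Lambda$. Put $V=\sum_iv_iv_i^\top$. The likelihood is the exponential of a quadratic polynomial in $\beta$ with Hessian $-V$. Under the prior $\N(0,vI)$, the posterior is therefore Gaussian with covariance $(v^{-1}I+V)^{-1}$.

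The reduction is always the same. Suppose that each query to an observation depends on its noise only through a chosen linear functional of one standard Gaussian vector. Orthonormalize these functionals in the order in which they are queried. Each query then reveals at most one new coordinate of the Gaussian vector, and this coordinate is standard normal given the past.

Let $k=d-1$, and write $\theta=(\theta_1,\theta')$ with $\theta'\in\R^k$.

\begin{lemma}\label{lem:bilinear}
There is an absolute constant $c_2>0$ with the following property. Consider a linear experiment with budget $\Lambda$ for $\beta=(p,q)\in\R^k\times\R^k$, and let $0<v\le k/(2\Lambda)$. Suppose that
\[
|\Psi(\beta)-p^\top q|\le\tfrac14c_2|p^\top q|\qquad\text{on the ball }\{|\beta|^2\le8kv\}.
\]
Then for every estimator $T$ there is a $\beta$ in this ball with $\P_\beta\{|T-\Psi(\beta)|\ge c_2v\sqrt k\}\ge1/2$.
\end{lemma}

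\begin{proof}
Use the prior $\N(0,vI_{2k})$. The posterior covariance is $\Sigma=v(I-E)$, where $E=vV(I+vV)^{-1}\succeq0$ and $\tr E\le v\Lambda\le k/2$. Write $p^\top q=\frac12\beta^\top O\beta$, where $O$ is the symmetric orthogonal matrix that swaps $p$ and $q$. The posterior variance of $p^\top q$ is at least
\[
\tfrac12\tr(O\Sigma O\Sigma)=\tfrac12v^2\{2k-2\tr E+\tr(OEOE)\}\ge\tfrac12v^2k .
\]
By \citet[Theorem 8]{CW01}, every nonconstant polynomial $Z$ of degree at most two in a Gaussian vector satisfies $\P(|Z|\le t\|Z\|_2)\le C\sqrt t$, with an absolute constant $C$. Apply this to $Z=T-p^\top q$ under the posterior. For small $c_2$, we obtain $\P(|T-p^\top q|\le2c_2v\sqrt k)\le1/10$.

Under the prior, $\P(|p^\top q|>4v\sqrt k)\le1/16$ and $\P(|\beta|^2>8kv)\le1/4$. With probability greater than $1/2$, none of these three events occurs. In that case $\beta$ lies in the ball and $|T-\Psi(\beta)|\ge c_2v\sqrt k$.
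\end{proof}

\subsubsection*{Proof of Theorem~\ref{thm:reg}}

Let $X_1$ and $Y$ be independent random signs, and let $X=(X_1,X')$ with
\[
X'=X_1p+Yq+Z,\qquad Z\sim\N(0,I_k)\ \text{ independent of }(X_1,Y).
\]
The log-odds of $Y=1$ given $X$ are $2q^\top(X'-X_1p)$. So the logistic model is well specified, with $\ts=(-2p^\top q,\,2q)$. For least squares, the normal equations are $\theta_1+p^\top\theta'=0$ and $(I+qq^\top)\theta'=q$. Their solution is $\ts=(-p^\top q,\,q)/(1+|q|^2)$.

If $|\beta|$ is smaller than an absolute constant, then $|\ts|\le1$ and \eqref{eq:design} holds with an absolute $c_*$. Indeed, $\E(u^\top X)^2\ge(u_1+p^\top u')^2+|u'|^2\ge|u|^2/2$. For $S$, note that $g(\ts;\zeta)$ is $X$ times a scalar that is bounded away from zero when $|X^\top\ts|\le1/2$. This event has probability close to one, so $S$ is bounded below by the Cauchy--Schwarz inequality.

Reveal $(X_1,Y)$ for every observation; their law does not depend on $\beta$. A query at $\theta$ then depends only on $\theta'^\top X'$. After orthonormalization, it reveals
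\[
e^\top X'=(X_1e,\,Ye)^\top\beta+e^\top Z
\]
for some unit vector $e$. This is a linear experiment with budget $\Lambda=4\max(mn,d^2)$, since $2(m+1)n\le\Lambda$.

Take $v=ck/\Lambda$ for a small absolute constant $c$, so that $8kv\le2c$. Apply Lemma~\ref{lem:bilinear} with $\Psi=-\ts_1/2$ for the logistic loss and $\Psi=-\ts_1$ for least squares. The result follows, because $v^2k$ is of order $\min\{d^3/(mn)^2,1/d\}$. \qed

\subsubsection*{Proof of Theorem~\ref{thm:minimax}}

Part (i) is proved in Appendix~\ref{app:infer}. For part (ii), the class is invariant under rotations, so we may take $w=e_1$. It suffices to prove the bound for each term of \eqref{eq:rate} separately. Below, $c>0$ is small and $C_s$ is large, and both depend only on $s$.

We shall use losses that equal $F$ plus an affine noise term whose slope is $\N(0,I_d)$. Such a loss is convex and lies in $\mathcal P_d(s,B)$ if $|\ts|\le1$, $\frac12I_d\preceq\nabla^2F\preceq\frac32I_d$, and $\|\nabla^jF\|\le1$ for $3\le j\le s+1$. Indeed, $S=I_d$ and $\|u^\top g\|_{2s}\le5+\sqrt{2s}$.

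\emph{The term $1/n$.} Let $f(\theta;\zeta)=\frac12|\theta|^2-\zeta^\top\theta$ with $\zeta\sim\N(\pm e_1/(10\sqrt n),I_d)$. By Pinsker's inequality, the two laws of the full sample are at total variation distance at most $1/10$. Under one of them, $|T-\ts_1|\ge1/(10\sqrt n)$ with probability at least $0.45$.

\emph{The term $d^3/(mn)^2$.} This follows from Theorem~\ref{thm:reg} and Lemma~\ref{lem:examples}, since $mn\ge d^2$ and $C_1$ is large.

\emph{The term $(D/n)^s$.} For bounded $d$, this term is at most a constant times $1/n$. So we may assume that $d$ is large. Put $\Lambda=2mn$, $v=k/\Lambda$, $\rho^2=kv$ and $r=\rho/16$. Then $D/(8n)\le\rho^2\le1/2$.

By a volume comparison, the ball of radius $\rho$ in $e_1^\perp$ contains $N=16^k$ points $\beta_1,\dots,\beta_N$ at mutual distances at least $r$. Call $I\subset\{1,\dots,N\}$ \emph{quadratic} if $I=\{j:Z(\beta_j)>0\}$ for some polynomial $Z$ of degree at most two on $e_1^\perp$. These polynomials form a vector space of dimension at most $d^2$. Positivity sets of such a space have VC dimension at most $d^2$ \citep{Dudley78}, so there are at most $(N+1)^{d^2}$ quadratic sets \citep{Sauer72}. By Hoeffding's inequality and a union bound, there are signs $\varepsilon_1,\dots,\varepsilon_N$ such that
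\begin{equation}\label{eq:disc}
\frac1N\Big|\sum_{j\in I}\varepsilon_j\Big|\le\Big[\frac{2\log\{4(N+1)^{d^2}\}}N\Big]^{1/2}\le3^{-k-1}\qquad\text{for every quadratic }I .
\end{equation}
The last step uses that $d$ is large. Fix these signs and define
\[
f(\theta;\zeta)=\tfrac12|\theta|^2-c\,r^s\theta_1\sum_{j=1}^N\varepsilon_j\,\chi\big(|\theta-\beta_j|^2/r^2\big)-\zeta^\top\theta,\qquad \zeta\sim\N(\beta,I_d),\quad \beta\in e_1^\perp .
\]
The bumps are disjoint, and the $j$th one is $c\,\varepsilon_jr^{s+1}\phi((\theta-\beta_j)/r)$ with $\phi(x)=x_1\chi(|x|^2)$. The derivatives of $\phi$ have operator norms bounded independently of $d$. So the derivatives of the bumps up to order $s+1$ have norm at most $cC_s$. For $\beta=\beta_j$, the gradient of $F$ vanishes at
\[
\ts=\beta_j+c\,\varepsilon_jr^se_1,
\]
and the problem lies in the class.

A query reveals only $\zeta^\top\theta$, so we have a linear experiment with budget $\Lambda$. Let $\P_\beta$ be the law of its transcript, and let $\mathbb Q$ be the mixture of these laws under the prior $\N(0,vI_k)$ on $e_1^\perp$. By Bayes' formula, $\ell(\beta)=d\P_\beta/d\mathbb Q$ is the ratio of the posterior density to the prior density at $\beta$. For $|\beta|\le\rho$, it follows that
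\[
\ell(\beta)\le\det(I+vV)^{1/2}\,e^{|\beta|^2/(2v)}\le(1+v\Lambda/k)^{k/2}e^{k/2}\le3^k .
\]
Moreover, $\log\ell$ is a polynomial of degree at most two for every transcript. So each set $\{j:\ell(\beta_j)>t\}$ is quadratic. Integrating \eqref{eq:disc} over $0<t<3^k$ gives $|N^{-1}\sum_j\varepsilon_j\ell(\beta_j)|\le1/3$ for every transcript.

Let $\widehat\varepsilon\in\{-1,1\}$ be the sign of $T$. Then
\[
\frac1N\sum_j\E_{\beta_j}[\widehat\varepsilon\,\varepsilon_j]=\E_{\mathbb Q}\Big[\widehat\varepsilon\,\frac1N\sum_j\varepsilon_j\ell(\beta_j)\Big]\le\frac13 .
\]
For some $j$, therefore, $\widehat\varepsilon\ne\varepsilon_j$ with probability at least $1/3$. On that event $|T-\ts_1|\ge cr^s$, and $r^2$ is of order $D/n$.

\emph{The term $(d^3/n^2)(n/d^2)^{1/s}$ for $m=1$.} Let $a=(d^2/n)^{1/(2s)}\le1$ and $\beta=(p,q)$. With $(\zeta_0,\zeta)\sim\N(0,I_{d+1})$, define
\[
f=\tfrac12|\theta|^2-\beta^\top\Phi(\theta)+\zeta_0+\zeta^\top\theta,\qquad
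\Phi(\theta)=\big(a^{-1}\theta_1\,\chi(|\theta|^2/a^2)\,\theta',\ \theta'\big).
\]
The map $\Phi$ vanishes at $0$ and is Lipschitz with an absolute constant $C$.

Let $\theta^{(1)},\theta^{(2)}\in\Theta$ be the two queries to one observation. After orthonormalization, each answer becomes a combination of the two values, with coefficients $\lambda_1,\lambda_2$ such that
\[
(\lambda_1+\lambda_2)^2+|\lambda_1\theta^{(1)}+\lambda_2\theta^{(2)}|^2=1 .
\]
This implies $|\lambda_2|\,|\theta^{(2)}-\theta^{(1)}|\le1+|\lambda_1+\lambda_2|\,|\theta^{(1)}|\le3$. Consequently,
\[
|\lambda_1\Phi(\theta^{(1)})+\lambda_2\Phi(\theta^{(2)})|\le|\lambda_1+\lambda_2|\,|\Phi(\theta^{(1)})|+C|\lambda_2|\,|\theta^{(2)}-\theta^{(1)}|\le5C .
\]
We thus have a linear experiment with budget $\Lambda=C'n$, for an absolute constant $C'\ge1$. This is the only step that uses the restriction to two queries.

Take $v=ck/\Lambda$. On the ball of Lemma~\ref{lem:bilinear} we have $|\beta|\le\sqrt{8c}\,a^s$. For $2\le j\le s+1$, the $j$th derivative of $\beta^\top\Phi$ then has norm at most $C_s|p|a^{1-j}\le C_s\sqrt{8c}$. On $\{|\theta|\le a/4\}$, the equation $\nabla F=0$ reads $\theta_1=p^\top\theta'/a$ and $\theta'=q+\theta_1p/a$. For small $c$, its solution lies in that set, the problem lies in the class, and
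\[
a\,\ts_1=\frac{p^\top q}{1-|p|^2/a^2},\qquad |p|^2/a^2\le8c .
\]
Apply Lemma~\ref{lem:bilinear} with $\Psi=a\ts_1$. With probability at least $1/2$, the squared error is at least $c_2^2v^2k/a^2$. This is of order $(d^3/n^2)(n/d^2)^{1/s}$. \qed

\section{Proofs of Results in Section~\ref{sec:infer}}\label{app:infer}

Since $\nu\le1/L$, we have $n_1\ge n/(12sM)$ and $\eta_{n_1}\le KM^2/n$. Also $h(B+1)\le1/4$, so all queries lie in $\Theta$.

\subsubsection*{Proof of Lemma~\ref{lem:u}}

We first treat a general projected run on a centered ball of radius at most $B$. Suppose that the ball contains a point $x^\circ$, and that a vector field $\Gamma$ satisfies $\Gamma(x)^\top(x-x^\circ)\ge|x-x^\circ|^2/B$ on the ball. Suppose that the run uses estimates of $\Gamma$ with bias at most $K/n$ and second moment at most $KD$. Projection does not increase the distance to $x^\circ$, so
\[
\E|x_t-x^\circ|^2\le(1-\eta_t/B)\,\E|x_{t-1}-x^\circ|^2+KD\eta_t^2 .
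\]
By Lemma~\ref{lem:rec},
\begin{equation}\label{eq:real}
\E|x_{n_1}-x^\circ|^2\le KD\eta_{n_1}\le K\nu .
\end{equation}

\emph{Construction \texttt{(S)}.} By \eqref{eq:real} and Lemma~\ref{lem:oracle}, $\E|\widehat\theta-\ts|^2\le K\nu$. Condition on $\widehat\theta$. Each second difference in $\widehat H(u;\zeta)$, divided by $h^2$, equals
\[
\int_{-1}^1(1-|t|)\,p_j^\top\nabla^2f(\widehat\theta+thp_j;\zeta)\,p_j\,dt .
\]
By Assumption~\ref{as:hess}, its $L_2$ norm is at most $K$. Its mean over $\zeta$ is the corresponding second difference of $F$, which is $p_j^\top\nabla^2F(\widehat\theta)p_j+O(Kh)$. Averaging over the signs and over $J$, we see that $\widehat H(u;\zeta)$ has mean $\nabla^2F(\widehat\theta)u+O(K/n)$. Its second moment is at most $Kd^2/m'\le KD$. So \eqref{eq:real} applies with $x^\circ=\nabla^2F(\widehat\theta)^{-1}w$. Finally, $|x^\circ-H^{-1}w|\le K|\widehat\theta-\ts|$.

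\emph{Construction \texttt{(T)}.} For real $t$ with $|t|\le s/L$, the minimizer $\theta(t)$ of $F(\theta)-tw^\top\theta$ over $\Theta$ lies within $B|t|\le1/2$ of $\ts$. It therefore solves $G(\theta(t))=tw$. By \eqref{eq:real}, $\E|\widehat\theta_l-\theta(la)|^2\le K\nu$.

We now approximate $\theta(t)$ by a polynomial. On the complex ball $\{|\delta|\le\varrho/2\}$, the derivative of $P(\delta)-H\delta$ has norm at most $\sum_{j\ge2}j(2B)^j|\delta|^{j-1}\le1/(2B)$. For complex $t$ with $|t|\le t_0:=1/(64B^4)$, the map
\[
\delta\mapsto H^{-1}\{tw-P(\delta)+H\delta\}
\]
thus sends this ball into itself and contracts it by the factor $1/2$. Its fixed point $\delta(t)$ is a uniform limit of polynomials in $t$ with real coefficients. So $\delta(t)$ is holomorphic for $|t|<t_0$ and real for real $t$. It satisfies $P(\delta(t))=tw$, $|\delta(t)|\le2B|t|$ and $\delta'(0)=H^{-1}w$.

For real $t$ with $|t|\le s/L\le t_0/2$, strong convexity gives
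\[
|\theta(t)-\ts-\delta(t)|\le B\,|G(\ts+\delta(t))-tw|\le B(2B^2|t|)^s .
\]
By Cauchy's estimates, $\delta(t)$ differs from its Taylor polynomial of degree $s-1$ by at most $2(|t|/t_0)^s$. At $t=la$, both errors are at most $K\sqrt\nu$, because $|la|\le t_0\nu^{1/(2s)}$.

The $c_l'$ are the derivatives at zero of the Lagrange basis on $\{-s,\dots,s\}$. Hence $\sum_{l\ne0}c'_l\,p(l)=p'(0)$ for polynomials $p$ of degree at most $2s$. Also $|c_l'|\le1$. Since $|H^{-1}w|\le B$, the final projection does not increase the error, and
\[
\E|\hu-H^{-1}w|^2\le K\nu/a^2\le K\nu^{1-1/s}.
\]
This proves the lemma. \qed

\subsubsection*{Proof of Theorem~\ref{thm:ci}}

Let $\mathcal F$ be the $\sigma$-field of the pilot runs, and drop the index $n_1$ from $z$, $\delta$ and $R$. Given $\mathcal F$, the $\psi_t$ are i.i.d.\ with variance at most $K$ and mean $w^\top x-\Re\hu^\top\tG(\Pi z)+O(Kh)$. Their conditional bias is therefore
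\[
\mathsf b:=\E[\psi_t\mid\mathcal F]-w^\top\ts=\Re\big\{(w-H\hu)^\top\delta-\hu^\top R-w^\top(z-\Pi z)\big\}+O(Kh).
\]
The estimate $\hu$ is real, bounded by $B$, and independent of $z$. So we can apply Proposition~\ref{prop:key} conditionally on $\hu$. Together with Lemma~\ref{lem:u}, this gives
\begin{equation}\label{eq:bias}
\E\mathsf b^2\le\frac{KM^2\tau}{n}\,\E|w-H\hu|^2+\frac{K\tau\nu}n+(K\nu)^s\le\frac{KM^2\tau\nu^\alpha}n+(K\nu)^s .
\end{equation}
This proves \eqref{eq:mse}.

For the limit law, let $\phi_t=-w^\top H^{-1}g(\ts;\zeta_t)$. These variables are i.i.d.\ and centered, with variance $\sigma^2\ge B^{-3}$ and fourth moment at most $K$. Write
\[
\psi_t=w^\top\ts+\mathsf b+\phi_t+\epsilon_t .
\]
Given $\mathcal F$, the $\epsilon_t$ are i.i.d.\ and centered. The event $l_t\ne0$ has probability at most $K/M$. On its complement, $|\gamma_0-1|\le K/M$, and the difference quotient in $\psi_t$ is an average of $\hu^\top g(\cdot;\zeta_t)$ over points within $|\delta|+Bh$ of $\ts$. By Assumption~\ref{as:grad}, and since $\alpha\ge1/2$,
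\[
\E\epsilon_t^2\le K\big(1/M+\E|\hu-H^{-1}w|^2+\E|\delta|+h\big)\le K(1/M+\sqrt\nu).
\]

If $C_0$ is large, \eqref{eq:cond} and \eqref{eq:bias} imply that $n\E\mathsf b^2/\sigma^2\to0$, $\E\epsilon_t^2/\sigma^2\to0$ and $\E\phi_t^4/(n\sigma^4)\to0$. Lyapunov's theorem for the $\phi_t$ gives the normal limit, since $n_0/n\to0$.

The sample standard deviation is a seminorm that vanishes on constants. So $\widehat\sigma_n$ differs from the sample standard deviation of the $\phi_t$ by at most the root mean square of the $\epsilon_t$, which is $o_{\P}(\sigma)$. By Chebyshev's inequality, the sample variance of the $\phi_t$ is $\sigma^2(1+o_{\P}(1))$. \qed

\subsubsection*{Proof of Theorem~\ref{thm:minimax}(i)}

Take $M=1$. If $D/n>1/L$, output $T=0$; its risk is at most $1\le(LD/n)^s$. Otherwise use $T_n$, with \texttt{(T)} for $m=1$ and \texttt{(S)} for $m\ge2$. Then \eqref{eq:mse} is the required bound. \qed

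\subsubsection*{Proof of Corollary~\ref{cor:reg}}

By Lemma~\ref{lem:examples}, the assumptions hold, and $M/B^{C_0}\to\infty$. Since $s\ge\log n$, we have $(n/D)^{1/s}\le e$. Hence
\[
M^7\tau(D/n)^{1-1/s}\le e\,M^7\frac{d^3}{m^2n}\to0
\]
for a large absolute constant $C$. In particular, $M^5D/n\le e^{-2}$ for large $n$, so $n(M^5D/n)^s\le1/n$. Thus \eqref{eq:cond} holds. The converse follows from Theorem~\ref{thm:reg}. \qed

\end{document}
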